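\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZXo}{\mathbb{ZX}^{0}_d}
\newcommand{\ZX}{\mathbb{ZX}_d}
\newcommand{\ZXD}{\mathbb{ZX}^{\mathsf{D}}_d}
\newcommand{\Stab}{\mathsf{Stab}_d}
\newcommand{\CP}{\mathsf{CPStab}_d}
\newcommand{\D}{\mathsf{D}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\id}{\mathit{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{frontmatter}
\title{The Stabiliser ZX-Calculus in Every Dimension}
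\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a finite presentation $\ZX$ of stabiliser quantum mechanics, scalars
included, for qudits of an arbitrary dimension $d$. Complete calculi were
previously known for prime $d$. The axioms are the customary rules of the
ZX-calculus, together with one torsion law for each prime whose square divides
$d$; none of these laws can be omitted. The proof adapts to $\Z/d$ the exchange
of spans and cospans that underlies interacting Hopf algebras. It also yields
complete calculi for mixed states and for qudits of different dimensions.
\end{abstract}
\end{frontmatter}

\section{Introduction}

We prove that the stabiliser fragment of the ZX-calculus has a complete
axiomatisation in every finite dimension. The equations that composite
dimensions require are found by computing kernels of matrices diagrammatically.

The ZX-calculus~\cite{CD} is a language of string diagrams for quantum
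processes. Its \emph{stabiliser fragment} describes Clifford gates together with
preparation and post-selection of basis states, which are the basic operations of
quantum error correction. A set of rules is \emph{complete} if it proves every
equation between diagrams that denote the same linear map. Completeness was
obtained for qubits by Backens~\cite{Backens}, for qutrits by Wang~\cite{Wang},
and for odd primes by Booth and Carette~\cite{BC}, whose rules were simplified
in~\cite{Poor}. Calculi for arbitrary $d$ go back to Ranchin~\cite{Ranchin}, and
the question of their completeness is recorded in~\cite[\S7.3]{BackensThesis}.
De Beaudrap and East~\cite{dBE} give sound stabiliser rules for all $d$. To our
knowledge, no completeness theorem has been available for composite $d$.

The difficulty is that $\Z/d$ has zero divisors. The proofs for primes divide by
edge weights, and they rely on normal forms such as graph states with local
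Clifford gates. Already for $d=4$, the stabiliser state $\ket0+\ket2$ has no
such form.

\medskip
Our starting point is the analysis of linear relations by Bonchi, Soboci\'nski
and Zanasi~\cite{IH}. They read each pullback of matrices over a principal ideal
domain as an equation that turns a cospan into a span. They then reduce pullbacks
to kernels, and kernels, by a matrix normal form, to a few small axioms. Over
$\Z/d$ only weak pullbacks exist. We show that their equations are generated by
\emph{torsion laws}, which say that the image of multiplication by a prime $p$
is the kernel of multiplication by $d/p$. These laws suffice to bring every
stabiliser diagram into the form of a span whose apex carries a quadratic phase.
The results are summarised by the following diagram of PROPs.
\begin{equation}\label{eq:main}\tag{$\ast$}
\vcenter{\xymatrix@C=40pt@R=22pt{
\ZXo \ar[r] \ar[dr] & \ZX \ar[r] \ar[d]^{\cong} & \ZXD \ar[d]^{\cong}\\
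& \Stab \ar[r] & \CP }}
\end{equation}
The theory $\ZXo$ consists of the customary rules, stated uniformly in $d$.
Adding a torsion law for each prime $p$ with $p^2\mid d$ gives $\ZX$, which is
isomorphic to the PROP $\Stab$ of stabiliser maps (Theorem~\ref{th:pure}). The
theory $\ZXD$ has a discarding generator, with torsion laws of its own, and
presents the completely positive stabiliser maps (Theorem~\ref{th:mixed}). Each
torsion law is needed in the theory that introduces it
(Theorem~\ref{th:indep}). In particular, the diagonal arrow of~\eqref{eq:main} is
an isomorphism exactly when $d$ is squarefree. Both presentations extend to wires
of different dimensions, and so to all finite abelian groups
(Theorem~\ref{th:groups}).

\paragraph{Applications and related work}
The theorems imply that any identity between encoders, Pauli measurements and
Clifford gates of modular qudit codes can be verified by local rewriting inside
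the stabiliser fragment. This does not follow from the complete calculi for all
finite-dimensional linear maps~\cite{ZXW,PSW}, whose derivations may use
non-stabiliser generators. Presentations of unitary circuits without ancillas,
recently obtained for odd primes~\cite{Bian}, are a separate problem that we do
not treat.

The closest results are~\cite{BC,Poor} and the presentation of affine Lagrangian
and coisotropic relations over any field~\cite{GSA}, which builds on~\cite{CK}.
The field with $p^k$ elements describes $k$ qudits of dimension $p$, and gives a
different theory from the ring $\Z/p^k$. We borrow explicit scalars
from~\cite{Poor}, and our span form generalises the affine-with-phases form used
there. The Euler rule originates in~\cite{DP}, and the idea of axiomatising
discarding by its action on isometries in~\cite{CJPV}. Our notation is close to
the path sums of Amy~\cite{Amy} and Vilmart~\cite{Vilmart}, who prove completeness
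results for qubits.

On the semantic side, it is known that stabiliser states over finite abelian
groups are quadratic functions on cosets~\cite{HDM,BV}. Bauer and
Lloyd~\cite{BL} contract such tensors by a generalised Schur complement. What we
add is that computations of this kind follow from finitely many local equations.

\paragraph{Synopsis}
Section~\ref{sec:back} fixes the algebra and the notation.
Section~\ref{sec:phases} introduces $\ZXo$ and shows that it is complete for
quadratic phases. Section~\ref{sec:kernel} derives the exchange of spans and
cospans from the torsion laws. Sections~\ref{sec:pure}--\ref{sec:groups} prove
completeness for pure maps, for completely positive maps and for different
dimensions. Section~\ref{sec:indep} proves independence, and
Section~\ref{sec:example} works out the case $d=4$. The appendices contain the
derivations of some auxiliary laws.

\section{Background}\label{sec:back}

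\paragraph{Notation}
A PROP is a strict symmetric monoidal category whose objects are the natural
numbers under addition. The arrows of a PROP given by generators and equations
are called \emph{diagrams}, and $f\poi g$ is $f$ followed by $g$. An equation
between diagrams always means a derivable one. We fix $d\geq2$ and put
\[
R=\Z/d,\qquad \omega=e^{2\pi i/d},\qquad \tau=(-1)^de^{\pi i/d}.
\]
Matrices have entries in $R$ unless they are said to be complex, and $x\cdot y$ is
the dot product on $R^k$.

\subsection{Linear Algebra Modulo $d$}

The following facts are standard consequences of the Smith normal form over $\Z$
and of duality for finite abelian groups.

\begin{lemma}\label{lem:lin}
\begin{enumerate}
\item[(a)] Every matrix is $U\Delta V$, with $U,V$ invertible and $\Delta$ a
rectangular diagonal matrix whose diagonal entries are classes of divisors of $d$.
\item[(b)] Every submodule $M\subseteq R^k$ satisfies $M^{\perp\perp}=M$. It is
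the kernel of a matrix and the image of a $k\times k$ matrix.
\item[(c)] $(\ker A)^\perp=\im A^T$. Hence, if $\ker C\subseteq\ker A$, the rows
of $A$ are linear combinations of those of $C$.
\end{enumerate}
\end{lemma}

\subsection{Phases and Stabiliser Maps}

A \emph{phase} on $R^k$ is a function $\varphi\colon R^k\to\CC^\times$ such that
$\varphi(0)$ is a power of $\tau$ and
\[
\varphi(x+y)\,\varphi(0)=\varphi(x)\,\varphi(y)\,\omega^{x\cdot Qy}
\]
for some matrix $Q$. This matrix is unique and symmetric, and we call it the
matrix of $\varphi$. Let $\Phi$ be the group of phases on $R$ with
$\varphi(0)=1$. Since $\tau^2=\omega$ and $\tau^{d^2}=1$, it contains
$s(x)=\tau^{x^2}$, as well as the characters $\chi_b(x)=\omega^{bx}$. An element
of $\Phi$ with matrix $a$ becomes a character on division by $s^a$, so it has the
form $s^a\chi_b$. A phase on $R^k$ is uniquely of the form
\begin{equation}\label{eq:canon}
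\varphi(x)=\varphi(0)\prod_i\varphi_i(x_i)\prod_{i<j}\omega^{Q_{ij}x_ix_j},
\qquad \varphi_i\in\Phi .
\end{equation}
Thus all its values are powers of $\tau$. Phases are closed under products,
inverses and affine substitutions. Note that
$|\sum_xs(x)|^2=\sum_{x,y}s(y)\omega^{xy}=d$.

Fix a subgroup $\Lambda^\times\subseteq\CC^\times$ that contains $\tau$, the
numbers $\sqrt p$ for primes $p\mid d$, and all non-zero sums $\sum_x\varphi(x)$
with $\varphi\in\Phi$. Put $\Lambda=\Lambda^\times\cup\{0\}$. One may take
$\Lambda=\CC$. For the least choice, $\Lambda^\times$ is a finitely generated
abelian group, so finitely many scalars and scalar equations suffice and the
presentations in~\eqref{eq:main} are finite.

The PROP $\Stab$ consists of the complex matrices
$(\CC^R)^{\otimes n}\to(\CC^R)^{\otimes m}$ generated by $\Lambda$, $\ket0$,
$\bra0$ and the gates
\begin{gather*}
H\ket x=d^{-1/2}\sum_y\omega^{xy}\ket y,\qquad S\ket x=s(x)\ket x,\\
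Z\ket x=\omega^x\ket x,\qquad CX\ket{x,y}=\ket{x,x+y}.
\end{gather*}
These gates generate the Clifford group up to global phase~\cite{HDM}.

\subsection{Diagrams as Sums}\label{sec:sums}

Consider a PROP with a special commutative Frobenius algebra
$\delta\colon1\to2$, $\varepsilon\colon1\to0$, $\mu\colon2\to1$,
$\eta\colon0\to1$. By the spider theorem, a connected diagram made of these
generators depends only on its boundary~\cite{Lack}. This allows a compact
notation for diagrams, in which a variable stands for a spider.

An \emph{effect} $F\colon n\to0$ whose wires are named $x=(x_1,\dots,x_n)$ is
written $F(x)$. The product of two effects is their juxtaposition, with shared
variables copied by $\delta$. Unused variables are deleted by $\varepsilon$. The
expression $\sum_xF$ is $F$ with $\eta$ plugged into the wires $x$, and the
\emph{bracket} $[x=y]$ is the cap $\mu\poi\varepsilon$. A bracket of vectors is
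the product of the brackets of their entries. We stress that $\sum$ is an
operation on a single diagram: no linear combinations of diagrams are involved.

Bending outputs with caps is a bijection from diagrams $f\colon n\to m$ to effects
$f(x,y)$. It takes $f\poi g$ to $\sum_yf(x,y)g(y,z)$. It therefore suffices to
study effects, and every effect is a sum of a product of brackets and of the
generators other than $\delta,\varepsilon,\mu,\eta$.

A diagram is \emph{classical} if it is a homomorphism for $\delta$ and
$\varepsilon$. Classical diagrams form a category with finite products, so they
may be written as terms. Plugging terms $t$ into $F$ is written $F(t)$. This
substitution commutes with products and with sums over other variables. The
spider theorem gives the following laws, for classical $t,t'$.
\begin{enumerate}
\item[(F1)] The product is associative and commutative, with unit $1$. Sums
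commute with each other, and with factors that do not contain the summed variable.
\item[(F2)] $[t=t]=1$, \ $[t=t']=[t'=t]$, \ and \ $[t=t']F(t)=[t=t']F(t')$.
\item[(F3)] $\sum_y[y=t]F(y)=F(t)$, if $y$ does not occur in $t$.
\end{enumerate}
We say that $F$ \emph{absorbs} $G$ if $FG=F$. Two effects that absorb each other
are equal.

\begin{lemma}\label{lem:change}
Let $g,g'$ be mutually inverse classical maps, possibly depending on other
variables. Then $\sum_xF(g(x))=\sum_xF(x)$.
\end{lemma}
\begin{proof}
By (F2), the effects $[y=g(x)]$ and $[x=g'(y)]$ absorb each other. Multiply both
by $F(y)$, sum over $x$ and $y$, and apply (F3).
\end{proof}

\section{Hopf Algebras with Phases: the Theory of Quadratic Functions}
\label{sec:phases}

Our generators are $\delta,\varepsilon,\mu,\eta$, a gate $H\colon1\to1$, an effect
$\varphi\colon1\to0$ for each $\varphi\in\Phi$, and an \emph{explicit scalar}
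$\lambda\colon0\to0$ for each $\lambda\in\Lambda$. The Z-spiders of the
ZX-calculus are spiders with an effect $\varphi$ attached, and the X-spiders are
obtained from them by colour change. In particular, we abbreviate
\begin{gather*}
h=\sqrt d\,H,\qquad h^{-1}=d^{-1/2}H^3,\qquad
S^{\pm1}=\delta\poi(\id\otimes s^{\pm1}),\\
\add=(h\otimes h)\poi\mu\poi h^{-1},\qquad
\ket b=\eta\poi\delta\poi(\id\otimes\chi_b)\poi h^{-1}\quad(b\in R).
\end{gather*}
Let $\delta_d\colon1\to d$ and $\add_d\colon d\to1$ be the iterated operations,
let $\sigma$ be the symmetry, and put $\gamma=d^{-1/2}\sum_{b}s(b)^{-1}\neq0$.

\begin{definition}
The PROP $\ZXo$ is given by these generators, the equations making
$(\delta,\varepsilon,\mu,\eta)$ a special commutative Frobenius algebra, and the
following equations, for $\varphi,\psi\in\Phi$, $b\in R$ and
$\lambda,\lambda'\in\Lambda$.
\begin{gather}
\delta\poi(\varphi\otimes\psi)=\varphi\psi,\qquad \chi_0=\varepsilon
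  \tag{Fusion}\label{ax:fus}\\
H(x,y)=H(y,x),\qquad H^4=\id \tag{Had}\label{ax:had}\\
\begin{gathered}
\add\poi\delta=(\delta\otimes\delta)\poi(\id\otimes\sigma\otimes\id)
  \poi(\add\otimes\add)\\
\add\poi\varepsilon=\varepsilon\otimes\varepsilon
\end{gathered}\tag{Bialg}\label{ax:bi}\\
\ket b\poi\delta=\ket b\otimes\ket b,\qquad \ket b\poi\varphi=\varphi(b)
  \tag{Copy}\label{ax:copy}\\
\delta_d\poi\add_d=\varepsilon\poi\ket0 \tag{Hopf}\label{ax:hopf}\\
H\poi S^{-1}\poi H=\gamma\otimes(S\poi H\poi S) \tag{Euler}\label{ax:euler}\\
\eta\poi\varphi=\textstyle\sum_{b\in R}\varphi(b) \tag{Gauss}\label{ax:gauss}\\
\lambda\otimes\lambda'=\lambda\lambda',\qquad 1=\id_0 \tag{Scalar}\label{ax:scal}\\
0\otimes\id=0\otimes(\varepsilon\poi\eta) \tag{Zero}\label{ax:zero}
\end{gather}
The number $\varphi(b)$ in~\eqref{ax:copy} and the right-hand side
of~\eqref{ax:gauss} are explicit scalars.
\end{definition}

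The semantics $\sem{\cdot}$ sends $\delta$ to $\ket x\mapsto\ket{x,x}$,
$\varepsilon$ to $\ket x\mapsto1$, and $\mu,\eta$ to their transposes. It sends
$\varphi$ to $\ket x\mapsto\varphi(x)$, and $H,\lambda$ to themselves. Then $\add$
denotes addition, and the notation of Section~\ref{sec:sums} has its literal
meaning. Soundness of the axioms is a direct check; for~\eqref{ax:euler} one uses
$\sum_w\tau^{-w^2+2wv}=s(v)\sum_ws(w)^{-1}$.

\begin{proposition}\label{prop:full}
The image of $\sem\cdot$ is $\Stab$.
\end{proposition}
\begin{proof}
The gates $Z$ and $CX$ are denoted by $\delta\poi(\id\otimes\chi_1)$ and
$(\delta\otimes\id)\poi(\id\otimes\add)$, and $\bra0$ by $[x=0]$. The other
generators of $\Stab$ have diagrams of the same name. Conversely, as complex
matrices, $\delta=(\id\otimes\ket0)\poi CX$,
$\mu=CX^{d-1}\poi(\id\otimes\bra0)$, $\eta=\sqrt d\,\ket0\poi H$,
$\varepsilon=\sqrt d\,H\poi\bra0$ and $s^a\chi_b=S^a\poi Z^b\poi\varepsilon$.
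\end{proof}

The pair $(\add,\ket0)$ is a commutative monoid, being $(\mu,\eta)$ transported
along the isomorphism $h$. By~\eqref{ax:fus}, the sum of $\ket b$ and $\ket{b'}$
is $\ket{b+b'}$. These diagrams are classical by~\eqref{ax:bi}
and~\eqref{ax:copy}, and~\eqref{ax:hopf} says that $dx=0$. So each affine form
over $R$ determines a classical diagram, independently of how the form is
written. This is the representation of matrices by Hopf algebras
of~\cite[\S3]{IH}, with constants added. By (F2), $[t=t']=[t-t'=0]$.

The following laws are derived in~\ref{app:laws}.
\begin{gather}
h(x+x',y)=h(x,y)\,h(x',y),\qquad h(b,y)=\chi_b(y) \tag{L1}\label{L1}\\
\textstyle\sum_yh(x,y)=d\,[x=0] \tag{L2}\label{L2}\\
s(x+y)=s(x)\,s(y)\,h(x,y) \tag{L3}\label{L3}\\
h(x,x)=s(x)^2 \tag{L4}\label{L4}\\
0\cdot F=0\quad\text{for every effect }F \tag{L5}\label{L5}
\end{gather}

A \emph{phase term} is a product of powers of $\tau$ and of effects $\varphi(t)$
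and $h(t,t')$, where $\varphi\in\Phi$ and $t,t'$ are affine forms. Phase terms
denote phases, and by~\eqref{eq:canon} every phase arises in this way.

\begin{proposition}\label{prop:phase}
Two phase terms that denote the same function are equal in $\ZXo$.
\end{proposition}
\begin{proof}
Write each $\varphi(t)$ as $s(t)^ah(b,t)$, and each affine form as a constant plus
a sum of variables, with repetitions. Expand by~\eqref{L1} and~\eqref{L3}. Factors
without variables become powers of $\tau$ by~\eqref{L1} and~\eqref{ax:copy}.
Factors in a single variable $x_i$ merge into one effect $\varphi_i(x_i)$
by~\eqref{L1}, \eqref{L4} and~\eqref{ax:fus}. The remaining factors are
$h(x_i,x_j)$ with $i<j$. Their exponents may be reduced modulo $d$, since
$h(x,y)^d=h(dx,y)=1$. We have reached the form~\eqref{eq:canon}, which is
determined by the function denoted.
\end{proof}

From now on we regard any phase as an effect. Every identity between products of
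phases that is true of functions may be used in derivations.

\begin{corollary}\label{cor:sum}
Every effect of $\ZXo$ is equal to $\lambda\sum_x\varphi(u,x)$ for some
$\lambda\in\Lambda$ and some phase $\varphi$.
\end{corollary}
\begin{proof}
Replace each bracket $[x=y]$ by $d^{-1}\sum_wh(x-y,w)$, using~\eqref{L2}.
\end{proof}

\section{Exchanging Spans and Cospans by Weak Pullback}\label{sec:kernel}

For composite $d$, the kernel of a matrix need not be free, so the PROP of
matrices lacks pullbacks. Correspondingly, the axiom $[lx=ly]=[x=y]$ for $l\neq0$,
which drives the kernel computation in~\cite{IH}, is unsound. We use the following
law in its place.

\begin{definition}
The PROP $\ZX$ is the quotient of $\ZXo$ by the \emph{torsion laws}
\begin{equation}\label{ax:T}\tag{T$_p$}
\sum_y\,[x=py]\;=\;p\,[(d/p)\,x=0],
\end{equation}
one for each prime $p$ with $p^2\mid d$.
\end{definition}

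Pictorially, the left-hand side is a Z-spider joined by $p$ parallel wires to an
X-spider that has one free leg. The right-hand side has the colours exchanged and
$d/p$ wires. If $p$ divides $d$ exactly once, then~\eqref{ax:T} already holds in
$\ZXo$ (\ref{app:simple}). Hence it holds in $\ZX$ for all primes $p\mid d$.

\begin{theorem}\label{th:kernel}
If $\im K=\ker A$, then in $\ZX$
\[
\sum_t\,[x=Kt]\;=\;|\ker K|\;[Ax=0].
\]
\end{theorem}

A span $(C,C')$ is a weak pullback of a cospan $(B,B')$ exactly when the image of
$\binom{C}{C'}$ is the kernel of $(B\mid-B')$. The theorem then identifies the
cospan $[Bx=B'y]$ with a multiple of the span $\sum_t[x=Ct][y=C't]$.

We shall need the same result for discarding, so we prove it for a class of
effects. Write $F\simeq G$ if $F=\lambda G$ is derivable for some
$\lambda\in\Lambda^\times$. In any extension of $\ZXo$ by generators and equations,
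call an effect $W\colon1\to0$ \emph{additive} if
\[
W(0)=1,\qquad W(x)W(x+y)=W(x)W(y),\qquad \textstyle\sum_yW(y)\simeq1 .
\]
For a vector $t$, put $W(t)=\prod_iW(t_i)$. By (F2) and (F3), the effect $[x=0]$
is additive.

\begin{lemma}\label{lem:absorb}
Let $W$ be additive. If $\ker C\subseteq\ker A$, then $W(Cx)$ absorbs $W(Ax)$. In
particular, $W(Cx)$ depends only on $\ker C$.
\end{lemma}
\begin{proof}
Taking $y=0$ gives $W(x)^2=W(x)$. Hence $W(x)W(y)$ absorbs $W(x+y)$. The linear
forms $\ell$ such that $W(Cx)$ absorbs $W(\ell)$ therefore include $0$ and the
rows of $C$, and are closed under addition. Now apply Lemma~\ref{lem:lin}(c).
\end{proof}

\begin{proposition}\label{prop:kernel}
Let $W$ be additive, and suppose that
\begin{equation}\label{eq:div}
\textstyle\sum_yW(x+ay)\simeq W((d/a)\,x)
\end{equation}
for every prime $a\mid d$. Then $\sum_tW(x+Kt)\simeq W(Ax)$ whenever
$\im K=\ker A$.
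\end{proposition}
\begin{proof}
We first extend~\eqref{eq:div} to all divisors $a$ of $d$. For $a=1$ it follows
from Lemma~\ref{lem:change} and additivity. Suppose that it holds for $a$, and let
$d=apc$ with $p$ prime. We compute
\[
G(x)=\sum_{y,z}W(x+az)\,W(z-py)
\]
in two ways. By Lemma~\ref{lem:absorb}, the summand equals $W(x+apy)W(z-py)$.
Summing over $z$ gives $G\simeq\sum_yW(x+apy)$. Summing over $y$ first gives
instead
\begin{align*}
G&\simeq\sum_zW(x+az)\,W(acz) &&\text{by \eqref{eq:div} for }p\\
 &=\sum_zW(x+az)\,W(cx) &&\text{by Lemma~\ref{lem:absorb}}\\
 &\simeq W(pcx)\,W(cx) &&\text{by \eqref{eq:div} for }a\\
 &=W(cx) &&\text{by Lemma~\ref{lem:absorb}}.
\end{align*}
This proves~\eqref{eq:div} for $ap$.

Now write $K=U\Delta V$ as in Lemma~\ref{lem:lin}(a), and put $x'=U^{-1}x$. By
Lemmas~\ref{lem:change} and~\ref{lem:absorb},
$\sum_tW(x+Kt)=\sum_tW(x'+\Delta t)$. This sum factors. A row with diagonal entry
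$a_i$ contributes a non-zero multiple of $W((d/a_i)x'_i)$. A row without a diagonal
entry contributes $W(x'_i)$, and a column without one contributes $\sum_{t_j}1=d$.
The product is a non-zero multiple of $W(A'x)$, for a matrix $A'$ with
$\ker A'=\im K$. Finally, $W(A'x)=W(Ax)$ by Lemma~\ref{lem:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
Apply Proposition~\ref{prop:kernel} to $W(x)=[x=0]$, changing the sign of the
summed variables. By soundness, the scalar is found by evaluating both sides at
$x=0$.
\end{proof}

\section{Stabiliser Calculi I: the Theory of Pure Maps}\label{sec:pure}

\begin{theorem}\label{th:pure}
For every $d\geq2$, the semantics is an isomorphism $\ZX\cong\Stab$.
\end{theorem}

The torsion laws are sound, and fullness is Proposition~\ref{prop:full}. For
faithfulness it suffices to prove the next proposition. Indeed, the choices of
$u_0$ and $K$ in it refer only to the semantics, so two effects with the same
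semantics are equal to the same diagram.

\begin{proposition}[Span form]\label{prop:span}
Let $F(u)$ be an effect of $\ZX$ and let $f=\sem F\colon R^n\to\CC$. If $f=0$,
then $F=0$. Otherwise the support of $f$ is a coset. For every way of writing it
as $u_0+\im K$, the function $\theta(t)=f(u_0+Kt)/f(u_0)$ is a phase, and
\[
F(u)=\frac{f(u_0)}{|\ker K|}\sum_t\,[u=u_0+Kt]\;\theta(t).
\]
\end{proposition}

\paragraph{Completing the Square}
Over a field, a summed variable is eliminated by dividing by a coefficient. We
avoid division as follows. Averaging over a kernel produces a linear constraint on
the free variables. Theorem~\ref{th:kernel} replaces this constraint by a
parametrisation, and in the new parameters the square can be completed.

\begin{lemma}\label{lem:square}
Let $F(u)=\sum_x\varphi(u,x)$, where $\varphi$ is a phase on $R^n\times R^k$. Then
either $F=0$, or there is a coset $X\subseteq R^n$ with the following property.
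Whenever $X=u_0+\im K$, there is a phase $\theta$ such that
\begin{align}
F(u_0+Kt)&=F(u_0)\,\theta(t),\label{eq:sq1}\\
F(u)&=|\ker K|^{-1}F(u_0)\sum_t\,[u=u_0+Kt]\,\theta(t).\label{eq:sq2}
\end{align}
\end{lemma}
\begin{proof}
Write $\varphi(u,x)=\alpha(u)\beta(x)\omega^{x\cdot Bu}$ with $\beta(0)=1$, and let
$Q$ be the matrix of $\beta$. Choose a $k\times k$ matrix $N$ with $\im N=\ker Q$.
The phase $\beta(Nr)$ has matrix $N^TQN=0$, so it is a character
$\omega^{r\cdot c}$. Putting $A=N^TB$, we have
\[
\varphi(u,x+Nr)=\varphi(u,x)\,\omega^{r\cdot(Au+c)} .
\]
By~\eqref{ax:gauss}, Lemma~\ref{lem:change}, Proposition~\ref{prop:phase}
and~\eqref{L2},
\begin{equation}\label{eq:support}
F(u)=d^{-k}\sum_{r,x}\varphi(u,x+Nr)=F(u)\,[Au+c=0].
\end{equation}
Let $X$ be the set of solutions of $Au+c=0$.

Suppose that $X$ is empty. By Lemma~\ref{lem:lin}(b), there is
$v\in(\im A)^\perp$ with $b=v\cdot c\neq0$. By (F2), the bracket
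in~\eqref{eq:support} absorbs $[v\cdot(Au+c)=0]$, which is $[b=0]$. By~\eqref{L2}
and~\eqref{ax:gauss}, $[b=0]=d^{-1}\sum_y\chi_b(y)=0$. So $F=0$ by~\eqref{L5}.

Otherwise let $X=u_0+\im K$, so that $\im K=\ker A$. The bracket
in~\eqref{eq:support} is $[A(u-u_0)=0]$. Theorem~\ref{th:kernel} and (F2) give
\begin{equation}\label{eq:param}
F(u)=|\ker K|^{-1}\sum_t\,[u=u_0+Kt]\,F(u_0+Kt).
\end{equation}
Since $N^TBK=0$, the columns of $BK$ lie in $(\ker Q)^\perp=\im Q$. Choose $L$
with $BK+QL=0$. In $\varphi(u_0+Kt,x+Lt)$, the factor that couples $x$ and $t$ is
$\omega^{x\cdot(BK+QL)t}=1$. Therefore
\[
\varphi(u_0+Kt,x+Lt)=\varphi(u_0,x)\,\theta(t),\qquad
\theta(t)=\frac{\varphi(u_0+Kt,Lt)}{\varphi(u_0,0)}.
\]
Summing over $x$ and using Lemma~\ref{lem:change} gives~\eqref{eq:sq1}.
Substituting this into~\eqref{eq:param} gives~\eqref{eq:sq2}.
\end{proof}

\paragraph{Computing Gauss Sums in $\ZX$}
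It remains to evaluate the closed diagram $F(u_0)$. This needs no classification
of quadratic forms, and so the prime $2$ needs no separate treatment.

\begin{lemma}\label{lem:gauss}
For every phase $\varphi$ on $R^k$, the diagram $\sum_x\varphi(x)$ is equal to an
explicit scalar.
\end{lemma}
\begin{proof}
We use induction on $k$. The case $k=0$ is trivial, and the case $k=1$
is~\eqref{ax:gauss}. For $k\geq2$, apply Lemma~\ref{lem:square} to
$F(u)=\sum_{x_k}\varphi(u,x_k)$, where $u=(x_1,\dots,x_{k-1})$. If $F=0$, we are
done by~\eqref{L5}. Otherwise choose $K$ square, by Lemma~\ref{lem:lin}(b).
Summing~\eqref{eq:sq2} over $u$ gives
\[
\sum_x\varphi(x)=|\ker K|^{-1}F(u_0)\sum_t\theta(t).
\]
Here $F(u_0)$ is a sum over one variable and $t$ consists of $k-1$ variables, so
the inductive hypothesis applies to both.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:span}]
By Corollary~\ref{cor:sum}, $F=\lambda\sum_x\varphi(u,x)$. The conclusions of
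Lemma~\ref{lem:square} are preserved under multiplication by $\lambda$. So either
$F=0$, or~\eqref{eq:sq1} and~\eqref{eq:sq2} hold for a coset $X=u_0+\im K$. In the
second case $F(u_0)$ is an explicit scalar by Lemma~\ref{lem:gauss}, and this
scalar is $f(u_0)$ by soundness. If $f(u_0)=0$, then $F=0$ by~\eqref{eq:sq2}
and~\eqref{L5}. If $f(u_0)\neq0$, then soundness of~\eqref{eq:sq1}
and~\eqref{eq:sq2} shows that $X$ is the support of $f$, and that
$\theta(t)=f(u_0+Kt)/f(u_0)$ for every choice of $u_0$ and $K$. Now~\eqref{eq:sq2}
is the required equation.
\end{proof}

This completes the proof of Theorem~\ref{th:pure}.

\section{Stabiliser Calculi II: the Theory of Completely Positive Maps}
\label{sec:mixed}

Let $\CP$ be the PROP of completely positive maps generated by the trace and the
maps $\rho\mapsto f\rho f^\dagger$ for $f$ in $\Stab$.

\begin{definition}
The PROP $\ZXD$ extends $\ZX$ by an effect $\D\colon1\to0$ and the following
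equations, for $\varphi\in\Phi$, for $\lambda\in\Lambda$ with $|\lambda|=1$, and
for primes $p$ with $p^2\mid d$.
\begin{gather}
\D(0)=1,\qquad \D(x)\D(x+y)=\D(x)\D(y) \tag{M1}\label{M1}\\
\varphi(x)\D(x)=\D(x),\qquad \lambda=1 \tag{M2}\label{M2}\\
\textstyle\sum_yh(x,y)\D(y)=\sqrt d\;\D(x) \tag{M3}\label{M3}\\
\textstyle\sum_y\D(x+py)=\sqrt{pd}\;\D((d/p)\,x) \tag{T$'_p$}\label{ax:TD}
\end{gather}
\end{definition}

The semantics of an effect $F(u)$ is now a function $\rho(u,u')$ of two copies of
its variables. A pure generator with value $f$ is sent to
$f(u)\overline{f(u')}$, and $\D$ is sent to the Kronecker delta, that is, to the
trace. Equations \eqref{M1}--\eqref{M3} say that $\ket0$, $CX$, phases and $H$
preserve the trace. The law~\eqref{ax:TD} is sound because $x+py=x'+py'$ has $pd$
solutions $(y,y')$ if $(d/p)(x-x')=0$, and none otherwise.

\begin{theorem}\label{th:mixed}
For every $d\geq2$, the semantics is an isomorphism $\ZXD\cong\CP$.
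\end{theorem}

Fullness follows from Proposition~\ref{prop:full}. For faithfulness, we restrict
two diagrams to their common support and then compare them under a common sum.

\paragraph{Laws of Discarding}
The effect $\D$ is additive, by~\eqref{M1} and by~\eqref{M3} at $x=0$.

\begin{lemma}\label{lem:disc}
The following hold without using the torsion laws.
\begin{enumerate}
\item[(a)] $\D(x+b)=\D(x)$ for every constant $b$.
\item[(b)] For a vector $x$, the effect $\D(x)$ absorbs every phase $\psi(x)$.
\item[(c)] Let $\psi$ be a phase in the variables $w=(v,r)$, and let $Q'$ consist
of the rows of its matrix that belong to $r$. For every matrix $E$,
\[
\sum_r\psi(w)\,\D(Ew)\simeq\sum_r\psi(w)\,\D(Ew)\,\D(Q'w).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substitute $x+b$ in~\eqref{M3}. The new factor $\chi_b(y)$ is absorbed
by~\eqref{M2}.

(b) By~\eqref{eq:canon} and~\eqref{L3}, $\psi$ is a power of $\tau$ times a product
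of effects $\varphi(\ell)$, with $\varphi\in\Phi$ and $\ell$ a linear form. By
Lemma~\ref{lem:absorb}, $\D(x)$ absorbs $\D(\ell)$. Now use~\eqref{M2}.

(c) Let $e$ be a vector of fresh variables of the same length as $r$. Multiply the
left-hand side by $\sum_e\D(e)\simeq1$, and replace $r$ by $r+e$. By
Lemma~\ref{lem:absorb}, $\D(e)\D(E(v,r+e))=\D(e)\D(Ew)$. Also
\[
\psi(v,r+e)=\psi(w)\,\frac{\psi(0,e)}{\psi(0,0)}\,\omega^{e\cdot Q'w},
\]
and $\D(e)$ absorbs the middle factor by (b). By~\eqref{M3}, the sum over $e$
leaves a non-zero multiple of $\D(Q'w)$.
\end{proof}

In~\ref{app:simple} we deduce that $\D$ satisfies~\eqref{eq:div} also at the primes
that divide $d$ exactly once. Hence Proposition~\ref{prop:kernel} applies to $\D$.

\begin{lemma}\label{lem:inv}
If a phase $\psi$ is invariant under translation by $\ker C$, then $\D(Cx)$ absorbs
$\psi(x)$.
\end{lemma}
\begin{proof}
Let $\im K=\ker C$. By Proposition~\ref{prop:kernel},
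$\D(Cx)\simeq\sum_t\D(x+Kt)$. We have $\psi(x)=\psi(x+Kt)$, and $\D(x+Kt)$ absorbs
the latter by Lemma~\ref{lem:disc}(b).
\end{proof}

\paragraph{Saturated Sums}
Consider an effect
\[
G(v)=\sum_r\psi(v,r)\,\D(E(v,r)),
\]
where $\psi$ is a phase and $E$ is a matrix. We call this sum \emph{saturated} if,
for $(a,c)\in\ker E$, the ratio $\psi(v+a,r+c)/\psi(v,r)$ depends only on $v$
and $a$.

\begin{lemma}\label{lem:restrict}
Let $F(u)$ be an effect of $\ZXD$ with semantics $\rho$. If $\rho=0$, then $F=0$.
Otherwise $\{u\mid\rho(u,u)\neq0\}$ is a coset. For every way of writing it as
$u_0+\im P$,
\[
F(u)\simeq\sum_v\,[u=u_0+Pv]\,F(u_0+Pv),
\]
and $F(u_0+Pv)\simeq G(v)$ for a saturated sum $G$.
\end{lemma}
\begin{proof}
Write $F(u)=\sum_eF_0(u,e)\D(e)$, where $F_0$ does not contain $\D$, and let $f$ be
the pure semantics of $F_0$. Then $\rho(u,u)=\sum_e|f(u,e)|^2$. If $\rho=0$, then
$f=0$, so $F_0=0$ by Proposition~\ref{prop:span}, and $F=0$. Otherwise the set in
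question is the projection of the support of $f$, hence a coset.

Apply Proposition~\ref{prop:span} to $F_0$, with a base point $(u_0,e_0)$ above
$u_0$ and a matrix $\binom KC$. By (F3) and Lemma~\ref{lem:disc}(a),
\[
F(u)\simeq\sum_t\,[u=u_0+Kt]\,\theta(t)\,\D(Ct).
\]
Here $\im K=\im P$, and $\theta$ is invariant under $\ker K\cap\ker C$. Choose $A$
with $\ker A=\im P$. By (F2), $F(u)$ absorbs $[A(u-u_0)=0]$, so
Theorem~\ref{th:kernel} gives the first formula.

Next choose $J$ and $N$ with $P=KJ$ and $\im N=\ker K$. By
Theorem~\ref{th:kernel},
\[
[u_0+Pv=u_0+Kt]=[K(t-Jv)=0]\simeq\sum_r\,[t=Jv+Nr].
\]
So $F(u_0+Pv)\simeq\sum_r\psi(v,r)\D(E(v,r))$, with $\psi(v,r)=\theta(Jv+Nr)$ and
$E(v,r)=C(Jv+Nr)$. If $(a,c)$ and $(a,c')$ both lie in $\ker E$, then
$N(c-c')\in\ker K\cap\ker C$. Hence the ratio in the definition of saturation does
not depend on $c$. By Lemma~\ref{lem:disc}(c), we may append the rows $Q'$ to $E$.
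The ratio depends on $r$ only through the factor $\omega^{r\cdot Q'(a,c)}$, which
is now $1$.
\end{proof}

\begin{lemma}\label{lem:compare}
If two saturated sums $G_1,G_2$ have proportional semantics, then $G_1\simeq G_2$.
\end{lemma}
\begin{proof}
Write $G_i(v)=\sum_{r_i}\psi_i(v,r_i)\D(E_i(v,r_i))$, and let $M_i$ be the
projection of $\ker E_i$ to the coordinates $v$. The semantics of $G_i$ at
$(v+a,v)$ is
\[
\sum_{r}\ \sum_{c\,:\,(a,c)\in\ker E_i}\frac{\psi_i(v+a,r+c)}{\psi_i(v,r)} .
\]
This vanishes for $a\notin M_i$. For $a\in M_i$, it is a positive multiple of the
common value of its terms, which has modulus one. Taking $a=0$ shows that the
constant of proportionality is positive. So $M_1$ and $M_2$ are the same module
$M$, and the ratios of $\psi_1$ and $\psi_2$ agree for all $v$ and all $a\in M$.

Choose $A$ with $\ker A=M$. Write $E_2(v,r_2)=E'v+E''r_2$, and choose $B$ with
$\ker B=\im E''$. Then $\ker BE'=M$, so Proposition~\ref{prop:kernel} and
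Lemma~\ref{lem:absorb} give
\[
\sum_{r_2}\D(E_2(v,r_2))\simeq\D(BE'v)=\D(Av).
\]
By Lemma~\ref{lem:absorb}, $\D(E_1(v,r_1))$ absorbs $\D(Av)$. The same holds with
the indices exchanged. Therefore, for $i=1,2$,
\[
G_i(v)\simeq\sum_{r_1,r_2}\psi_i(v,r_i)\,\D(E_1(v,r_1))\,\D(E_2(v,r_2)).
\]
Since the ratios agree, the phase $\psi_1(v,r_1)/\psi_2(v,r_2)$ is invariant under
all $(a,c_1,c_2)$ with $E_1(a,c_1)=0$ and $E_2(a,c_2)=0$. By Lemma~\ref{lem:inv},
the product of the discards absorbs this phase. So the two right-hand sides are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mixed}]
Let $F_1,F_2$ have the same semantics $\rho$. If $\rho=0$, both are $0$. Otherwise
apply Lemma~\ref{lem:restrict} to both, with the same $u_0$ and $P$.
Lemma~\ref{lem:compare} gives $F_1(u_0+Pv)\simeq F_2(u_0+Pv)$, and hence
$F_1=\lambda F_2$ for some $\lambda\in\Lambda^\times$. By soundness
$\rho=|\lambda|^2\rho$. So $|\lambda|=1$, and $F_1=F_2$ by~\eqref{M2}.
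\end{proof}

\section{Stabiliser Calculi III: the Theory of Mixed Dimensions}\label{sec:groups}

We now allow a type of wire for every dimension, and take $\Lambda=\CC$. A list of
wires then stands for an arbitrary finite abelian group $\prod_i\Z/d_i$.
Subscripts indicate dimensions.

\begin{definition}
The coloured PROP $\mathbb{ZX}$ consists of the theories $\ZX$ for $d\geq2$, with
their explicit scalars identified, and of generators $\pi_{d,e}$ from a wire of
dimension $d$ to one of dimension $e$, for $e\mid d$. These are required to be
classical and to satisfy
\begin{gather}
\pi_{d,d}=\id,\qquad \pi_{d,e}\poi\pi_{e,e'}=\pi_{d,e'},\qquad
\eta_d\poi\pi_{d,e}=(d/e)\,\eta_e, \tag{R1}\label{R1}\\
\varphi(\pi x)=(\varphi\circ\pi)(x)\quad(\varphi\in\Phi_e),\qquad
h_e(\pi x,\pi y)=h_d(x,y)^{d/e}. \tag{R2}\label{R2}
\end{gather}
The theory $\mathbb{ZX}^{\D}$ is built in the same way from the theories $\ZXD$,
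with the further equation
\begin{equation}
\D_e(\pi x)=\D_d((d/e)\,x). \tag{R3}\label{R3}
\end{equation}
\end{definition}

The generator $\pi_{d,e}$ denotes reduction modulo $e$, and the equations are
sound. Call a function $f$ on a finite abelian group a \emph{stabiliser function}
if it is zero, or if its support is a coset $u_0+M$ and
\[
(a,b)\longmapsto\frac{f(u_0+a+b)\,f(u_0)}{f(u_0+a)\,f(u_0+b)}
\]
is a bicharacter of $M$. These are the amplitudes of unnormalised stabiliser
states over the group~\cite{BV,BL}.

\begin{theorem}\label{th:groups}
The theories $\mathbb{ZX}$ and $\mathbb{ZX}^{\D}$ are complete. The effects of
$\mathbb{ZX}$ denote exactly the stabiliser functions.
\end{theorem}
\begin{proof}
Let $F(u)$ be an effect, and let $d$ be a common multiple of the dimensions that
occur in it. In dimension $e$, a bracket $[t=t']$ equals
$e^{-1}\sum_wh_e(t,w)h_e(t',w)^{e-1}$. So $F$ is a sum of a product of scalars and
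effects $\varphi$, $h$, $\D$, whose arguments are variables or reductions of
variables. By~\eqref{R1}, a sum $\sum_vG(v)$ in dimension $e$ equals
$(e/d)\sum_yG(\pi y)$, with $y$ of dimension $d$. Rewrite all sums in this way, and
substitute $\pi x$ for the free variables $u$. By \eqref{R1}--\eqref{R3},
$F(\pi x)$ is then equal to a diagram of dimension $d$ alone. Moreover, by (F3)
and~\eqref{R1},
\begin{equation}\label{eq:descend}
F(u)=\kappa\sum_x\,[u=\pi x]\,F(\pi x),
\end{equation}
where $\kappa>0$ depends only on $d$ and on the dimensions of $u$.

If $F_1$ and $F_2$ have the same semantics, choose one $d$ for both. Then
$F_1(\pi x)=F_2(\pi x)$ by Theorem~\ref{th:pure} or~\ref{th:mixed}, and $F_1=F_2$
by~\eqref{eq:descend}.

The effects of $\ZX$ denote stabiliser functions by Proposition~\ref{prop:span}.
Conversely, the formula in that proposition defines a diagram for any non-zero
stabiliser function on $R^n$, because every bicharacter of $R^k$ has the form
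$\omega^{t\cdot Qt'}$. Since $\pi$ is a surjective homomorphism, $f$ is a
stabiliser function if and only if $f\circ\pi$ is one. The last claim now follows
from the first paragraph and~\eqref{eq:descend}.
\end{proof}

\section{Independence of the Torsion Laws}\label{sec:indep}

\begin{theorem}\label{th:indep}
Let $p$ be a prime with $p^2\mid d$.
\begin{enumerate}
\item[(a)] The law~\eqref{ax:T} does not follow from the other axioms of $\ZX$.
\item[(b)] The law~\eqref{ax:TD} does not follow from the other axioms of $\ZXD$.
\end{enumerate}
Consequently, $\ZXo$ is complete if and only if $d$ is squarefree.
\end{theorem}
\begin{proof}
For a divisor $m$ of $d$, let $V=(\Z/m)^2$ and $q(v)=e^{2\pi iv_1v_2/m}$. The
bicharacter $\beta(v,w)=q(v+w)/(q(v)q(w))$ is non-degenerate, and $q(-v)=q(v)$.
Define an auxiliary semantics $\sem\cdot_V$ in which a wire denotes $\CC^V$. The
Frobenius algebra copies the basis $V$, the gate $H$ has entries $\beta(v,w)$, the
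effect $s^a\chi_b$ denotes $q^a$, and all explicit scalars denote $1$. This is well
defined because $q^d=1$.

Up to non-zero factors, $\add$ denotes the addition of $V$ and each $\ket b$ denotes
the basis vector $0\in V$. Moreover $\sum_vq(v)^a=m\,|\{v_1\mid av_1=0\}|\neq0$, and
\[
\sum_wq(w)^{-1}\beta(v,w)=q(v)\sum_wq(w)^{-1}.
\]
It follows that every axiom of $\ZXo$ except~\eqref{ax:zero} holds in $\sem\cdot_V$
up to a non-zero factor. Now take the tensor product of $\sem\cdot_V$ with the
standard semantics, and work modulo non-zero factors. This is a model of all the
axioms of $\ZXo$, since both sides of~\eqref{ax:zero} now vanish. The two sides of
a torsion law have non-zero standard semantics. So the law holds in the model
exactly when it holds in $\sem\cdot_V$ up to a non-zero factor.

(a) For a prime $\ell\mid d$, the law (T$_\ell$) asks that $\ell V$ be the kernel
of multiplication by $d/\ell$ on $V$. Take $m=p$. For $\ell\neq p$, both groups
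are $V$. For $\ell=p$, the first is $0$ and the second is $V$.

(b) Take $m=d$, so that every (T$_\ell$) holds, and use the standard semantics of
Section~\ref{sec:mixed}. Let $\sem\D_V$ be the indicator function of the subgroup
$U=pR\times(d/p)R$. The function $q$ is trivial on $U$, and $U$ is its own
annihilator under $\beta$. So \eqref{M1}--\eqref{M3} hold. The law (T$'_\ell$) asks
that
\[
U+\ell V=\{v\mid(d/\ell)\,v\in U\}.
\]
For $\ell\neq p$, both sides are $R\times\ell R$. For $\ell=p$, the left-hand side
is $pR\times pR$ and the right-hand side is $V$.

Finally, if $d$ is squarefree, then $\ZXo=\ZX$ and Theorem~\ref{th:pure} applies.
\end{proof}

\section{Example: the Stabiliser Calculus in Dimension Four}\label{sec:example}

We conclude with the smallest dimension in which a torsion law is needed. Here
$\omega=i$ and $s(x)^2=i^{x^2}$.

\paragraph{The theory of pure maps}
Let $c(x)=\sum_y[x=2y]$. As a state, $c$ denotes $2(\ket0+\ket2)$. Its stabiliser
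group is $(\Z/2)^2$, generated by $Z^2$ and the shift by $2$, whereas that of
$\ket0$ is cyclic. So no Clifford gate takes $\ket0$ to a multiple of this state.
By (F3), \eqref{L1} and~\eqref{L2},
\[
\sum_xc(x)H(x,w)=\tfrac12\sum_yh(2w,y)=2\,[2w=0].
\]
The law (T$_2$) therefore says that $c\poi H=c$. By Theorems~\ref{th:pure}
and~\ref{th:indep}, the customary rules do not prove that $c$ is invariant under
the Fourier transform, and adding this one fact makes them complete.

As an instance of Lemma~\ref{lem:square}, take $F(u)=\sum_xs(x)^2h(x,u)$. Here
$B=1$ and $Q=2$, which is neither zero nor invertible. With $N=2$, the constraint
is $2u=0$. We may take $u_0=0$, $K=2$ and $L=1$, which gives
$\theta(t)=s(t)^{-2}$. Since $F(0)=2+2i$ by~\eqref{ax:gauss}, we obtain
\[
\sum_xs(x)^2\,h(x,u)=(1+i)\sum_t\,[u=2t]\,s(t)^{-2}.
\]

\paragraph{The theory of completely positive maps}
There are two natural ways of leaking the parity of $x$ to the environment. One
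adds $x$ to an ancilla in the state $(\ket0+\ket2)/\sqrt2$, and the other adds $2x$
to an ancilla in the state $\ket0$. In both cases the ancilla is then discarded.
The law (T$'_2$) says that the two channels are equal. By
Theorem~\ref{th:indep}(b), this does not follow from \eqref{M1}--\eqref{M3}, even
in the presence of all true equations between pure diagrams.

\appendix

\section{Derived Laws of $\ZXo$}\label{app:laws}

\paragraph{Law \eqref{L1}}
By the definitions of $\add$ and $\ket b$, we have
$\add\poi h=(h\otimes h)\poi\mu$ and
$\ket b\poi h=\eta\poi\delta\poi(\id\otimes\chi_b)$. Bending the outputs gives the
two equations. In particular $h(0,y)=1$. By~\eqref{ax:had}, the same laws hold in
the second argument.

\paragraph{Law \eqref{L2}}
Put $G(x)=\sum_yh(x,y)$, and let $c$ be the closed diagram $\sum_{x,y}h(x,y)$.
By~\eqref{L1} and Lemma~\ref{lem:change},
\[
\sum_xh(w,x)\,G(x)=\sum_{x,y}h(x,y+w)=c=\sum_xh(w,x)\,c\,[x=0].
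\]
Since $h\colon1\to1$ is invertible, $G(x)=c\,[x=0]$. Substituting $x=0$ gives
$c=\sum_y1$, which is $d$ by~\eqref{ax:gauss}.

\paragraph{Laws \eqref{L3} and \eqref{L4}}
Put $g=\sqrt d\,\gamma$, an invertible scalar. By~\eqref{L1},
equation~\eqref{ax:euler} reads
\[
\sum_ws^{-1}(w)\,h(x+y,w)=g\,s(x)\,s(y)\,h(x,y).
\]
Substituting $(x+y,0)$ for $(x,y)$ does not change the left-hand side, and turns
the right-hand side into $g\,s(x+y)$. This proves~\eqref{L3}.

The factors in~\eqref{L3} are invertible under the product of effects, so
$s^{-1}(w+x)h(x,w)=s^{-1}(w)s^{-1}(x)$. Set $y=0$ in the displayed equation and
replace $w$ by $w+x$. Using~\eqref{ax:gauss}, we get
\[
g\,s(x)=\sum_ws^{-1}(w+x)\,h(x,w)\,h(x,x)=g\,s^{-1}(x)\,h(x,x),
\]
which gives~\eqref{L4}.

\paragraph{Law \eqref{L5}}
Equation~\eqref{ax:zero} says that $0\cdot[x=y]=0$. Hence, for any effect $G$,
\[
0\cdot G(x)=0\cdot[x=0]\,G(x)=0\cdot[x=0]\,G(0)=0\cdot G(0).
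\]
Write $F$ as a sum of a product of brackets and generators. In the presence of the
factor $0$, we may set all their arguments to zero, and they become explicit
scalars. Each remaining sum contributes a factor $d$. So $0\cdot F=0$
by~\eqref{ax:scal}.

\section{The Torsion Laws at Simple Prime Factors}\label{app:simple}

Let $d=pm$, where $p$ is a prime that does not divide $m$. Choose integers $j,k$
with $jp+km=1$. We prove~\eqref{eq:div} for $a=p$, first for $W(x)=[x=0]$ in $\ZXo$
and then for $W=\D$. No torsion law is used.

Let $W$ be additive. The equation $kmx+py=0$ holds if and only if $mx=0$ and
$py=0$. Replacing $y$ by $y-jx$ and using Lemma~\ref{lem:absorb}, we get
\[
\sum_yW(x+py)=\sum_yW(kmx+py)=W(mx)\sum_yW(py).
\]
It remains to show that $\sum_yW(py)\simeq1$.

The restriction of $s^p$ to the subgroup $mR=\{y\mid py=0\}$ is a character, and
characters extend to $R$. So some $\varphi=s^p\chi_b$ is trivial on $mR$. Its
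matrix is $p$, so it is invariant under translation by $mR$. As functions, and
hence as diagrams, $\varphi(y)=\varphi(jpy)$.

For the bracket, this and (F2) show that $[py=0]$ absorbs $\varphi(y)$. By
Lemma~\ref{lem:change}, Proposition~\ref{prop:phase} and~\eqref{L2},
\begin{align*}
\sum_y\varphi(y)\sum_x\varphi^{-1}(x)
&=\sum_{x,y}\varphi(x+y)\,\varphi^{-1}(x)\\
&=\sum_{x,y}\varphi(y)\,h(py,x)=d\sum_y\,[py=0].
\end{align*}
The left-hand side is an explicit scalar by~\eqref{ax:gauss}, and by soundness it
is $dp$. Hence $\sum_y[py=0]=p$, which proves~\eqref{ax:T}. It also follows that
$\sum_y\varphi(y)\simeq1$.

For discarding, $\D(py)$ absorbs $\varphi(jpy)$ by Lemma~\ref{lem:disc}(b). By
Lemma~\ref{lem:disc}(c), with $v$ and $E$ empty,
\[
1\simeq\sum_y\varphi(y)\simeq\sum_y\varphi(y)\,\D(py)=\sum_y\D(py),
\]
as required.

\end{document}
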